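\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Cs{\mathscr{C}}
\newcommand\Xs{\mathscr{X}}
\newcommand\A{\mathfrak{A}_*}
\newcommand\pg{\mathfrak{p}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\CMI{\mathrm{CMI}}

\begin{document}

\begin{center}
{\bf\Large A short construction of complete minimal surfaces\\[1mm]
dense in a given domain of $\R^n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
Alarc\'on and Castro-Infantes proved that every domain of $\R^n$, $n\ge3$, contains dense complete minimal surfaces of any orientable topological type, and also of the conformal type of any bordered Riemann surface. We give a simpler proof of both theorems, including approximation, control of the flux, and injectivity for $n\ge5$. The known argument depends on the Riemann--Hilbert method for minimal surfaces and on the exposing of boundary points. We replace both by one explicit rotation of the Weierstrass data, which increases the intrinsic distance to the whole boundary at once.

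\smallskip
\noindent{\bf Keywords}\ \ Complete minimal surface, Calabi--Yau problem, Ahlfors function.

\smallskip
\noindent{\bf MSC (2020):}\ \ 53A10, 53C42, 32H02.}
\end{quote}

\section{Introduction and main results}

Complete minimal surfaces that are dense in $\R^3$ were found by Rosenberg, by G\'alvez and Mira \cite{GM}, and by L\'opez \cite{L}; see \cite{AC} for the history. In a general domain the problem is harder. If the domain is bounded, any solution is a complete bounded minimal surface, and no such surface was known before the work of Nadirashvili \cite{N}. Alarc\'on and Castro-Infantes \cite{AC} solved the problem for all domains. Our purpose is to give a simpler proof of their two theorems. The first one prescribes the topology.

\begin{theorem}\label{th:1}
Let $D\subset\R^n$ $(n\ge3)$ be a domain, $M$ an open Riemann surface, and $\pg\colon H_1(M;\Z)\to\R^n$ a homomorphism. Let $K\subset M$ be a smoothly bounded Runge compact domain and $X\colon K\to D$ a conformal minimal immersion of class $\Cs^1(K)$ whose flux agrees with $\pg$ on closed curves in $K$. For every $\epsilon>0$ there exist a domain $\Omega\subset M$ and a complete conformal minimal immersion $Y\colon\Omega\to\R^n$ such that:
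\begin{enumerate}[\rm (I)]
\item $K\subset\Omega$, and the identity of $M$ is isotopic, through embeddings $M\to M$ fixing $K$, to a diffeomorphism $M\to\Omega$.
\item $\|Y-X\|_{1,K}<\epsilon$.
\item The flux of $Y$ agrees with $\pg$ on closed curves in $\Omega$.
\item $Y(\Omega)$ is a dense subset of $D$.
\item $Y$ is injective if $n\ge5$.
\end{enumerate}
When $D=\R^n$ one can take $\Omega=M$.
\end{theorem}

By (I), $\Omega$ is homeomorphic to $M$ and the inclusion $\Omega\hookrightarrow M$ is a homotopy equivalence. This is the sense in which the open set $\Omega$ is a deformation retract of $M$, as it is put in \cite{AC}; a retract in the strict sense would be closed. The second theorem prescribes the complex structure.

\begin{theorem}\label{th:2}
Let $D\subset\R^n$ $(n\ge3)$ be a domain, $\overline M=M\cup bM$ a compact bordered Riemann surface, and $X\colon\overline M\to D$ a conformal minimal immersion of class $\Cs^1(\overline M)$. Then $X$ is a limit, uniformly on compact subsets of $M$, of complete conformal minimal immersions $Y\colon M\to D$ with $\Flux_Y=\Flux_X$ and with image dense in $D$. They can be taken injective if $n\ge5$.
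\end{theorem}

The proof in \cite{AC} gets density from the theorem of Forstneri\v c and Wold \cite{FW} on exposing boundary points. It gets completeness from a lemma of Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c, and L\'opez \cite[Lemma 4.1]{ADFL}, which carries most of the difficulty. To prove that lemma one solves Riemann--Hilbert problems on discs, transfers the solutions to the surface by gluing holomorphic sprays, and exposes boundary points to rule out short paths between the deformed arcs. The later treatments known to us keep these tools; see \cite[Chapters 6 and 7]{Book} and \cite{AF26}. For $D=\R^n$, Alarc\'on and L\'opez \cite{AL} replace the recursion by Baire's theorem, but they too quote that lemma.

We use none of these results. Let $h$ be an Ahlfors function of a compact bordered Riemann surface, so that $|h|<1$ inside and $|h|=1$ on the boundary. Let $w$ be a holomorphic map into a three-dimensional subspace of $\C^n$ with $w\cdot w=0$. We replace the form $\phi=2\partial X$ by
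\begin{equation}\label{eq:intro}
\phi+2\sqrt N\,h^N\,w\times\phi+2N\,h^{2N}(w\cdot\phi)\,w,\qquad N\gg1 .
\end{equation}
This is the image of $\phi$ under a complex rotation, so it is again null and has no zeros. As $N\to\infty$, the middle term disappears on integration. The last term moves each boundary point to a circle around it, whose radius and plane are governed by $w$. It also dominates the metric in the layer $|h|\ge1-1/N$, which \emph{every} path to the boundary has to cross. Density and completeness follow from two choices of the circles.

Several ideas here are borrowed. Gaining length of order $\delta$ at an extrinsic cost of order $\delta^2$, by Pythagoras' theorem, is the principle of Nadirashvili's construction \cite{N}. The factor $\sqrt N z^N$ comes from the Riemann--Hilbert lemma for null discs in $\C^3$ of Alarc\'on and Forstneri\v c \cite{AF15} and its extension to variable directions in \cite[Lemma 3.1]{ADFL}, where it is added to the spinor data. These are the closest precedents of \eqref{eq:intro}. Rotating Weierstrass data by complex orthogonal matrices is also the idea of the L\'opez--Ros deformation \cite{LR}, and our recursion over an exhaustion follows \cite{AC}. What we add is a closed formula valid on the whole surface in every dimension, and the estimate of the metric in the boundary layer.

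From the theory of minimal surfaces we quote only Theorems \ref{th:merg} and \ref{th:local} below. They are general tools, also underlying \cite{AC}, and say nothing about completeness or density. The variants for other families of surfaces outlined in \cite[Section 4]{AC} are not treated here.

\section{Preliminaries}

For $u,z\in\C^n$ we write $u\cdot z=\sum u_kz_k$, and $|u|$ is the Euclidean norm. The punctured null quadric
\[
\A=\{u\in\C^n\setminus\{0\}\colon u\cdot u=0\}
\]
is a connected complex manifold. It consists of the vectors $a+ib$ with $a,b\in\R^n$ orthogonal and of the same positive length. Thus, for $u\in\A$, the set $\{\Re(\zeta u)\colon|\zeta|\le1\}$ is a round disc of radius $|\Re u|=|u|/\sqrt2$.

We denote by $\|\cdot\|_{r,K}$ the $\Cs^r$ norm on $K$ and by $\dist_X$ the intrinsic distance induced by an immersion $X$. An immersion of an open surface is \emph{complete} if all divergent paths have infinite length. A compact set in an open Riemann surface is \emph{Runge} if no component of its complement is relatively compact.

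Throughout, $R$ is a connected compact bordered Riemann surface with interior $\mathring R$ and boundary $bR\neq\emptyset$. We regard it as one half of its double. Let $\CMI(R)$ be the set of $\Cs^1$ immersions $R\to\R^n$ that are conformal and harmonic in $\mathring R$. Here and in the theorems above, an immersion has rank two at boundary points too. This is the convention of \cite{AFL}, whose results are applied to $X$ in \cite{AC}.

A \emph{null form} on $R$ is a continuous $\C^n$-valued $(1,0)$-form, holomorphic in $\mathring R$, which sends nonzero tangent vectors into $\A$. If $X\in\CMI(R)$, then $\phi=2\partial X$ is a null form, $dX=\Re\phi$, and the length element of $X$ is $|\phi|/\sqrt2$. The flux of $X$ is defined by
\[
\int_\gamma\phi=2i\,\Flux_X(\gamma),\qquad\gamma\in H_1(R;\Z).
\]
Conversely, if a null form has the same periods as $\phi$, then its real part integrates to an element of $\CMI(R)$ with the flux of $X$.

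The first result we quote is Mergelyan's theorem for minimal surfaces; see \cite[Theorem 5.3]{AFL} and \cite[Theorem 3.6.1]{Book}.

\begin{theorem}\label{th:merg}
Let $S=K\cup\Gamma$ be a Runge set in an open Riemann surface $M$. Here $K$ is a finite union of disjoint smoothly bounded compact domains, and $\Gamma$ is a finite, possibly empty, union of disjoint smooth arcs that meet $K$ only at their endpoints, transversely. Let $X\colon S\to\R^n$ be a $\Cs^1$ map which is a conformal minimal immersion on $K$. Suppose that $2\partial X|_K$ extends to a continuous $\A$-valued $(1,0)$-form $\phi$ on $S$ with $\Re\phi=dX$ along $\Gamma$. Let $\pg\colon H_1(M;\Z)\to\R^n$ be a homomorphism with $\int_\gamma\phi=2i\,\pg(\gamma)$ for all closed curves $\gamma\subset S$. Then $X$ is a $\Cs^1(S)$ limit of conformal minimal immersions $M\to\R^n$ with flux $\pg$.
\end{theorem}

The second collects \cite[Theorem 3.1(a), Theorem 4.1, and Lemma 3.2]{AFL}. An immersion is \emph{nonflat} if its image is not contained in a plane.

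\begin{theorem}\label{th:local}
Let $X\in\CMI(R)$.
\begin{enumerate}[\rm (a)]
\item $X$ is a $\Cs^1(R)$ limit of nonflat elements of $\CMI(R)$ with the same flux.
\item If $n\ge5$, then $X$ is a $\Cs^1(R)$ limit of embeddings in $\CMI(R)$ with the same flux.
\item Let $X$ be nonflat and let $\gamma_1,\dots,\gamma_l\subset\mathring R$ be a basis of $H_1(R;\Z)$. There are null forms $\phi_\zeta$ on $R$, depending holomorphically on $\zeta$ near $0\in\C^{nl}$, such that $\phi_0=2\partial X$ and the period map $\zeta\mapsto\big(\int_{\gamma_k}\phi_\zeta\big)_{k=1}^l$ is biholomorphic near $0$.
\end{enumerate}
\end{theorem}

We also need two standard lemmas. For the second one, compare \cite[Lemma 3.5.4]{Book}.

\begin{lemma}\label{lem:h}
There is a function $h$, holomorphic near $R$, with $|h|<1$ on $\mathring R$, and with $|h|=1$ and $dh\ne0$ on $bR$. Every continuous function on $bR$ is a uniform limit of quotients $g/h^k$, with $g$ holomorphic near $R$ and $k\ge0$.
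\end{lemma}

\begin{proof}
By Ahlfors' theorem \cite{Ah}, $R$ carries a nonconstant holomorphic function $h$ with $|h|=1$ on $bR$. It extends meromorphically to the double by reflection, and $dh\neq0$ on $bR$ by Hopf's lemma for $\log|h|$. Consider the algebra of meromorphic functions on the double with poles only in $h^{-1}(\{0,\infty\})$. It separates the points of $bR$ by Riemann--Roch, and its restriction to $bR$ is closed under conjugation by reflection. So it is dense in $\Cs^0(bR)$ by Stone--Weierstrass. Each of its members is of the form $g/h^k$ near $R$.
\end{proof}

\begin{lemma}\label{lem:path}
Given a domain $W\subset\C^n$, points $z_0,z_1\in W$, and $u_0,u_1\in\A$, there is a $\Cs^1$ path $c\colon[0,1]\to W$ with velocity in $\A$ such that $c(k)=z_k$ and $c'(k)=u_k$ for $k=0,1$.
\end{lemma}

\begin{proof}
Since $\A$ spans $\C^n$ and $W$ is connected, $z_0$ is joined to $z_1$ in $W$ by a polygon with edges in $\A$. Adding short back-and-forth edges, we may assume that $n$ of the edges are linearly independent. The velocity of the polygon is a step function. Join $u_0$, its successive values, and $u_1$ by fixed paths in $\A$, and run through these paths in very short time intervals. This gives a continuous velocity whose integral is uniformly close to the polygon. To remove the small error at the endpoint, multiply the velocity by $1+\sum\zeta_k\beta_k$, where $\beta_1,\dots,\beta_n$ are fixed bump functions supported inside the independent edges and the $\zeta_k\in\C$ are small.
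\end{proof}

\section{Proof of the main results}

As in \cite{AC}, both theorems are obtained by iterating one approximation statement. It corresponds to \cite[Lemma 3.1]{AC} and is proved in Subsections \ref{ss:main} and \ref{ss:push}.

\begin{lemma}\label{lem:main}
Let $D\subset\R^n$ be a domain and $X\in\CMI(R)$ with $X(R)\subset D$. Given a compact set $K\subset\mathring R$, points $p_0\in\mathring R$ and $x\in D$, and numbers $\epsilon,\lambda>0$, there is $Y\in\CMI(R)$ such that:
\begin{enumerate}[\rm (i)]
\item $Y(R)\subset D$, $\Flux_Y=\Flux_X$, and $\|Y-X\|_{1,K}<\epsilon$.
\item $\dist(x,Y(R))<\epsilon$.
\item $\dist_Y(p_0,bR)>\lambda$.
\item $Y$ is an embedding if $n\ge5$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{th:1} assuming Lemma \ref{lem:main}}\label{ss:1}

Fix $p_0\in\mathring K$ and a dense sequence $(z_j)_{j\ge1}$ in $D$. Let $L$ be a smoothly bounded compact domain with $p_0\in\mathring L$. We call a $\Cs^1$ map $F\colon L\to\R^n$ \emph{$j$-good} if it is an immersion, injective when $n\ge5$, and
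\[
F(L)\subset D,\qquad\dist(z_j,F(L))<1/j,\qquad\dist_F(p_0,bL)>j.
\]
This is an open condition in $\Cs^1(L)$.

Exhaust $M$ by smoothly bounded Runge compact domains $K=M_0\Subset M_1\Subset\cdots$, connected for $j\ge1$. Put $\psi_0=\mathrm{id}_M$, $K_0=K$, $Y_0=X$, and $\epsilon_0=\epsilon/2$. For $j\ge1$ we shall find a diffeomorphism $\psi_j$ of $M$, an immersion $Y_j\in\CMI(K_j)$ on $K_j=\psi_j(M_j)$, and a number $\epsilon_j>0$ such that:
\begin{enumerate}[\rm (a$_j$)]
\item $\psi_j$ is isotopic to $\psi_{j-1}$ relative to $M_{j-1}$, and $\psi_j=\mathrm{id}_M$ if $D=\R^n$.
\item $Y_j$ has flux $\pg$ on $K_j$, and $\|Y_j-Y_{j-1}\|_{1,K_{j-1}}<\epsilon_{j-1}$.
\item $\epsilon_j<\epsilon_{j-1}/2$, and every map within $2\epsilon_j$ of $Y_j$ in $\Cs^1(K_j)$ is $j$-good.
\end{enumerate}

Suppose first that this has been done. Then $K_{j-1}\Subset K_j$, and the $Y_j$ converge on $\Omega=\bigcup K_j$ to a conformal harmonic map $Y$ with
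\[
\|Y-Y_j\|_{1,K_j}\le\sum_{k\ge j}\epsilon_k<2\epsilon_j\qquad(j\ge0).
\]
This gives (II) and (III), and shows that $Y|_{K_j}$ is $j$-good for every $j\ge1$. Hence $Y$ is an immersion into $D$, injective if $n\ge5$. It is complete because a divergent path from $p_0$ meets every $bK_j$. Its image is dense in $D$ because each ball in $D$ contains $z_j$ for infinitely many $j$. Finally, the $\psi_j$ stabilize on compact sets to a diffeomorphism $M\to\Omega$. Running through the $j$-th isotopy during the time interval $[1-\frac1j,1-\frac1{j+1}]$ gives (I). If $D=\R^n$, then $\Omega=M$.

We turn to the inductive step. The domain $L=\psi_{j-1}(M_j)$ is connected and Runge, and its interior contains the Runge set $K_{j-1}$. So every component of $L\setminus K_{j-1}$ reaches both $bK_{j-1}$ and $bL$, and $L$ is obtained from $K_{j-1}$ by adding a collar and finitely many $1$-handles. In other words, $L$ is a regular neighborhood of a Runge set $S=K_{j-1}\cup\Gamma$ as in Theorem \ref{th:merg}, where each arc of $\Gamma$ has both endpoints on $bK_{j-1}$.

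We extend $Y_{j-1}$ and $\phi=2\partial Y_{j-1}$ over these arcs, one at a time. For an arc $\alpha\colon[0,1]\to M$ and a vector $b\in\R^n$, Lemma \ref{lem:path} gives a path $c$ in $D+i\R^n$ from $Y_{j-1}(\alpha(0))$ to $Y_{j-1}(\alpha(1))+ib$, with end velocities $\phi(\alpha'(0))$ and $\phi(\alpha'(1))$. Set $Y_{j-1}\circ\alpha=\Re c$ and $\phi(\alpha')=c'$. Attaching $\alpha$ adds at most one generator to the first homology, and we choose $b$ so that the period of $\phi$ on it is the value of $2i\pg$. Theorem \ref{th:merg} now gives a conformal minimal immersion $F\colon M\to\R^n$ with
\[
\Flux_F=\pg,\qquad F(S)\subset D,\qquad\|F-Y_{j-1}\|_{1,K_{j-1}}<\epsilon_{j-1}/2 .
\]
Since $L$ is a regular neighborhood of $S$, there is a diffeomorphism $\chi$ of $M$, isotopic to the identity relative to $S$, with $\chi(L)\subset F^{-1}(D)$. If $D=\R^n$ we take $\chi=\mathrm{id}_M$. Put $\psi_j=\chi\circ\psi_{j-1}$, so that $K_j=\chi(L)$ and (a$_j$) holds. Lemma \ref{lem:main}, applied to $F|_{K_j}$ with the compact set $K_{j-1}$, $x=z_j$, and $\lambda=j$, gives a $j$-good immersion $Y_j$ satisfying (b$_j$). By openness, (c$_j$) holds for any small $\epsilon_j$. \qed

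\subsection{Proof of Theorem \ref{th:2} assuming Lemma \ref{lem:main}}

Fix $\epsilon>0$, a smoothly bounded compact domain $K_0\subset M$, a point $p_0\in\mathring K_0$, and a dense sequence $(z_j)$ in $D$. Put $Y_0=X$ and $\epsilon_0=\epsilon/2$. Given $Y_{j-1}\colon\overline M\to D$, Lemma \ref{lem:main} provides a $j$-good $Y_j\in\CMI(\overline M)$ with the flux of $X$ and with $\|Y_j-Y_{j-1}\|_{1,K_{j-1}}<\epsilon_{j-1}$. It is still $j$-good on the complement $K_j\subset M$ of a thin open collar of $bM$. We take the collars so thin that $K_{j-1}\Subset K_j$ and $\bigcup K_j=M$, and we choose $\epsilon_j$ as in (c$_j$). By the limit argument of Subsection \ref{ss:1}, $Y=\lim Y_j\colon M\to D$ has all the required properties, and $\|Y-X\|_{1,K_0}<\epsilon$. \qed

\subsection{Proof of Lemma \ref{lem:main}}\label{ss:main}

The next lemma records the effect of the rotation \eqref{eq:intro}. Its proof is in Subsection \ref{ss:push}.

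\begin{lemma}\label{lem:push}
Let $X\in\CMI(R)$, let $E\subset\R^n$ be a three-dimensional subspace, and let $v\colon bR\to\A\cap(E+iE)$ be continuous. Put
\[
\Delta(p)=\{X(p)+\Re(\zeta v(p))\colon|\zeta|\le1\}\quad(p\in bR),\qquad\delta=\min_{bR}|\Re v| .
\]
Given a compact set $K\subset\mathring R$, points $p_0\in\mathring R$ and $p_1\in bR$, and $\epsilon>0$, there is $Y\in\CMI(R)$ such that:
\begin{enumerate}[\rm (a)]
\item $\Flux_Y=\Flux_X$ and $\|Y-X\|_{1,K}<\epsilon$.
\item $Y(R)$ lies in the $\epsilon$-neighborhood of $X(R)\cup\bigcup_{p\in bR}\Delta(p)$.
\item $\dist(Y(p),\Delta(p))<\epsilon$ for all $p\in bR$, and $|Y(p_1)-X(p_1)-\Re v(p_1)|<\epsilon$.
\item $\dist_Y(p_0,bR)>\dist_X(p_0,bR)+\delta/4-\epsilon$.
\end{enumerate}
\end{lemma}

Take the data of Lemma \ref{lem:main}, fix $p_1\in bR$, and let $\Xs$ be the set of all $Y\in\CMI(R)$ satisfying (i).

\smallskip
\noindent\emph{Step 1: Reaching the point $x$.}
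Let $G$ be the closure in $D$ of $\{Y(p_1)\colon Y\in\Xs\}$. We show that $G=D$. For $y\in D$ put $\rho(y)=\frac12\min\{1,\dist(y,\R^n\setminus D)\}$.

Let $Y\in\Xs$, $y=Y(p_1)$, and $a\in\R^n$ with $0<|a|<\rho(y)$. Choose $b\in\R^n$ with $a+ib\in\A$, and apply Lemma \ref{lem:push} to $Y$ and
\[
v(p)=\frac{\rho(Y(p))}{\rho(y)}\,(a+ib).
\]
The disc $\Delta(p)$ has center $Y(p)$ and radius less than $\rho(Y(p))$, so the set in (b) is a compact subset of $D$. For small tolerances the resulting immersions therefore belong to $\Xs$. By (c), their values at $p_1$ come arbitrarily close to $y+a$. Thus $G$ contains the open ball of center $y$ and radius $\rho(y)$.

Since $\rho$ is positive and continuous, every point of $G$ lies in such a ball. So $G$ is open, closed, and nonempty in $D$, and $G=D$. Pick $X_0\in\Xs$ with $|X_0(p_1)-x|<\epsilon$.

\smallskip
\noindent\emph{Step 2: Increasing the distance to the boundary.}
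By the interior estimates for harmonic functions, there is $\tau>0$ such that (i) and (ii) hold for every $Y\in\CMI(R)$ with the flux of $X$ and $\|Y-X_0\|_{0,R}\le\tau$. Let $m$ be a positive integer and $\delta=\tau/\sqrt{2m}$. We construct $X_1,\dots,X_m\in\CMI(R)$, all with the flux of $X$, such that
\begin{equation}\label{eq:ind}
\|X_k-X_0\|_{0,R}^2\le2k\delta^2,\qquad\dist_{X_k}(p_0,bR)\ge k\delta/5 .
\end{equation}
These inequalities hold for $k=0$. Given $X_k$, let $Z=X_k-X_0$ and let $Z'$ be its orthogonal projection to $E=\R^3\times\{0\}$. The $\Cs^1$ curves $Z'(bR)$ have measure zero in $E$, so there are arbitrarily small $c\in E\setminus Z'(bR)$. The planes in $E$ orthogonal to $Z'(p)-c$ form an oriented bundle over a union of circles, which is trivial. Hence there is a continuous $v\colon bR\to\A\cap(E+iE)$ with $|\Re v|=\delta$ whose real and imaginary parts are orthogonal to $Z-c$.

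Apply Lemma \ref{lem:push} to $X_k$ and $v$, with a tolerance $\epsilon'\le\delta/20$, and call the result $X_{k+1}$. By (d), the second inequality in \eqref{eq:ind} holds for $k+1$. By (c) and Pythagoras' theorem,
\[
|X_{k+1}-X_0|\le\sqrt{|Z-c|^2+\delta^2}+|c|+\epsilon'\qquad\text{on }bR .
\]
Since $|Z|^2+\delta^2\le(2k+1)\delta^2$, the right-hand side is less than $\sqrt{2k+2}\,\delta$ when $c$ and $\epsilon'$ are small. The maximum principle extends this bound to $R$, which closes the induction.

We obtain $\|X_m-X_0\|_{0,R}\le\tau$ and $\dist_{X_m}(p_0,bR)\ge\tau\sqrt{m/50}$. So $Y=X_m$ satisfies (i)--(iii) when $m$ is large. These conditions survive small $\Cs^1(R)$ perturbations that keep the flux, and Theorem \ref{th:local}(b) adds (iv). \qed

\subsection{Proof of Lemma \ref{lem:push}}\label{ss:push}

As $\epsilon$ is arbitrary, we are free to change $v$ and $E$ slightly, and to change $X$ slightly in $\Cs^1(R)$ while keeping its flux. We may thus assume that $v$ is smooth. By Theorem \ref{th:local}(a), followed by Theorem \ref{th:merg} in a thin neighborhood of $R$, we may assume that $X$ is nonflat and smooth on $R$. Take $h$ from Lemma \ref{lem:h}, normalized by $h(p_1)=1$. Put $\eta=\epsilon/3$ and $\phi=2\partial X$, and write
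\[
\phi=f\,\frac{dh}{h}\qquad\text{near }bR .
\]
The map $f$ is smooth and takes values in $\A$.

\smallskip
\noindent\emph{Step 1: The axis of rotation.}
We first arrange that $v\cdot f\ne0$ on $bR$. Let $Q=\A/\C^*$ be the manifold of null lines, and let
\[
B=\{(p,[u])\in bR\times Q\colon u\cdot f(p)=0\}.
\]
Since $T_u\A=\{z\colon z\cdot u=0\}$, the function $u\mapsto u\cdot f(p)$ is a submersion on $\A\setminus\C f(p)$. So $B$ is the union of a submanifold of real codimension $2$ and the graph of $[f]$, which has real codimension $2n-4\ge2$. The group $SO(n)$ acts transitively on $Q$, so $(p,T)\mapsto(p,[Tv(p)])$ is a submersion $bR\times SO(n)\to bR\times Q$. As $\dim bR=1$, the preimage of $B$ projects to a set of measure zero in $SO(n)$. We replace $v$ and $E$ by $Tv$ and $TE$, with $T$ close to the identity and outside this set.

Put $u=v/\sqrt{|v\cdot f|}$, so that $(u\cdot f)u$ equals $v$ times a function of modulus one. The null lines in $E+iE$ form a $2$-sphere, and the smooth curves $[u]$ miss one of them. Choose orthonormal coordinates on $E$ in which this line is $\C(1,-i,0)$. Then $u_1-iu_2\ne0$, and we have Weierstrass' formula
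\[
u=c\,\big(1-g^2,\;i(1+g^2),\;2g\big),\qquad c=\frac{u_1-iu_2}{2},\quad g=\frac{u_3}{2c}.
\]
Approximate $c$ and $g$ on $bR$ as in Lemma \ref{lem:h}, insert the approximations in this formula, and multiply by a power $h^k$ that clears the poles. We get a holomorphic map $w\colon R\to E+iE$ with $w\cdot w=0$ such that $w/h^k$ is as close as we like to $u$ on $bR$. Consequently, the map $V=(w\cdot f)\,w$, defined near $bR$, can be made to satisfy
\begin{equation}\label{eq:V}
|V-\mu v|<\eta\quad\text{on }bR
\end{equation}
for a continuous function $\mu$ of modulus one. Multiplying $w$ by a constant of modulus one, we get $\mu(p_1)=1$.

\smallskip
\noindent\emph{Step 2: The rotation.}
For $z\in\C^n$ let $Jz=w\times z'$, where $z'$ is the component of $z$ in $E+iE\cong\C^3$ and $\times$ is the complex bilinear cross product. Then $J$ is a skew-symmetric matrix of holomorphic functions on $R$. Since $w\cdot w=0$, we have $J^2z=(w\cdot z)w$ and $J^3=0$. For a positive integer $N$, the matrix $\Theta_N=\exp(2\sqrt N\,h^NJ)$ is therefore complex orthogonal and is given by
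\begin{equation}\label{eq:rot}
\Theta_Nz=z+2\sqrt N\,h^NJz+2N\,h^{2N}(w\cdot z)\,w .
\end{equation}
It preserves $\A$, so it takes null forms to null forms. Moreover, $\Theta_N$ tends to the identity uniformly on compact subsets of $\mathring R$ as $N\to\infty$.

Let $\phi_\zeta$ be as in Theorem \ref{th:local}(c). The loops $\gamma_k$ lie in $\mathring R$, so the period maps of the families $\Theta_N\phi_\zeta$ converge uniformly near $\zeta=0$ to that of $\phi_\zeta$, which is biholomorphic. By Rouch\'e's theorem there are $\zeta_N\to0$ such that, for large $N$, the null form $\Phi_N=\Theta_N\phi_{\zeta_N}$ has the same periods as $\phi$. (If $R$ is a disc, take $\Phi_N=\Theta_N\phi$.) Thus
\[
Y_N=X(p_0)+\Re\int_{p_0}\Phi_N
\]
belongs to $\CMI(R)$ and has the flux of $X$. Also, $Y_N\to X$ in the $\Cs^1$ norm on compact subsets of $\mathring R$, so (a) holds for large $N$. We show that (b)--(d) do as well.

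\smallskip
\noindent\emph{Step 3: The position of $Y_N$.}
For $r_0<1$ close to $1$, the function $h$ has no critical points in the collar $A=\{|h|\ge r_0\}$. Lifting the radii of the unit disc identifies $A$ with $[r_0,1]\times bR$, in such a way that $(1,p)=p$ and $h(r,p)=r\,h(p)$. Using \eqref{eq:V}, fix $r_0$ so close to $1$ that $p_0\notin A$,
\begin{equation}\label{eq:collar}
|X(r,p)-X(p)|<\eta\quad\text{and}\quad|V(r,p)-\mu(p)v(p)|<\eta\quad\text{on }A,
\end{equation}
and
\begin{equation}\label{eq:dist}
\dist_X(p_0,A)>\dist_X(p_0,bR)-\eta .
\end{equation}
From now on, $o(\cdot)$ refers to $N\to\infty$ and is uniform on $A$. Since $\phi_{\zeta_N}\to\phi$ uniformly on $R$, formula \eqref{eq:rot} gives on $A$
\begin{equation}\label{eq:exp}
\Phi_N=\big(f+2Nh^{2N}V+e_N\big)\frac{dh}{h},\qquad|e_N|\le C\sqrt N\,r^N+o(1)\,(1+Nr^{2N}),
\end{equation}
with $C$ independent of $N$. Along a radius we have $dh/h=dr/r$, and
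\[
\int_{r_0}^1|e_N|\,\frac{dr}{r}\le\frac{C}{\sqrt N}+o(1)=o(1).
\]
Moreover, $Y_N-X=o(1)$ on $\{r=r_0\}$. Integrating \eqref{eq:exp} along radii, we find
\[
Y_N(r,p)-X(r,p)=\Re\Big(h(p)^{2N}\int_{r_0}^r2Ns^{2N-1}V(s,p)\,ds\Big)+o(1).
\]
The weight $2Ns^{2N-1}$ has integral $r^{2N}-r_0^{2N}\le1$ over $[r_0,r]$, and $r_0^{2N}=o(1)$. So \eqref{eq:collar} yields
\[
\big|Y_N(r,p)-X(p)-\Re\big(h(r,p)^{2N}\mu(p)v(p)\big)\big|\le2\eta+o(1).
\]
For large $N$, the point $Y_N(r,p)$ is therefore within $\epsilon$ of $\Delta(p)$. Since $Y_N\to X$ uniformly on $R\setminus A$, and $h(p_1)=\mu(p_1)=1$, this proves (b) and (c).

\smallskip
\noindent\emph{Step 4: The metric of $Y_N$.}
In the layer $A_N=\{|h|\ge1-1/N\}\subset A$ we have $|h|^{2N}\ge e^{-2}-o(1)$ and $|f|+|e_N|=o(N)$. Also $|V|\ge\sqrt2\,\delta-\eta$ by \eqref{eq:collar}. Since $\frac14<2e^{-2}<1$, formula \eqref{eq:exp} bounds the length element of $Y_N$ from below:
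\[
\frac{|\Phi_N|}{\sqrt2}\ge N\Big(\frac\delta4-\eta-o(1)\Big)|dh|\qquad\text{on }A_N .
\]
Now take any path from $p_0$ to $bR$. Until it first meets $A$, it stays in $\{|h|\le r_0\}$, where $\Phi_N\to\phi$ uniformly. That part has $Y_N$-length at least $\dist_X(p_0,A)-o(1)$. A later part crosses $A_N$. Along it $\int|dh|\ge1/N$, so its $Y_N$-length is at least $\delta/4-\eta-o(1)$. The error terms do not depend on the path. Together with \eqref{eq:dist}, this gives
\[
\dist_{Y_N}(p_0,bR)\ge\dist_X(p_0,bR)+\frac\delta4-2\eta-o(1),
\]
which is (d) for large $N$. This proves Lemma \ref{lem:push}, and with it Theorems \ref{th:1} and \ref{th:2}. \qed

\end{document}
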